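\documentclass[leqno]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\gr}{gr}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\quo}{\mathrm{quo}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
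\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[Tensor product varieties and hooks]{Tensor product varieties and hooks \\
A short proof of Malkin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathfrak{g}$ be a Lie algebra of type ADE. Malkin labeled the
irreducible components of a tensor product variety in two ways, and
proved that the passage from one labeling to the other decomposes a
tensor product of $\mathfrak{g}$-crystals into highest weight crystals.
This paper gives a short proof of that theorem, for any number of factors
and any strata. Both labelings and the crystal structure come from one
proposition on extensions of ADHM data. Kashiwara's tensor product rule
then requires no computation, because a rectangle can be cut into
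symmetric hooks in only one way.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsubsection{}

This paper contains a new proof of the main theorem of \cite{Malkin},
which describes the decomposition of a tensor product of crystals by
means of \emph{tensor product varieties} and \emph{multiplicity varieties}.

\subsubsection{}

Let $\mathfrak{g}$ be a simple Lie algebra of type ADE, with set of
Dynkin vertices $I$ and Cartan matrix $A$. To
$d, v_0 \in \ZZ_{\geq 0}[I]$ one attaches a crystal $\cM(d,v_0)$. Its
elements are the irreducible components of the parts of Nakajima's quiver
varieties that lie over the stratum labeled by $v_0$.

Let $\bd=(\bd^1,\ldots,\bd^n)$ and $\bv=(\bv^1,\ldots,\bv^n)$ be tuples of
elements of $\ZZ_{\geq 0}[I]$, and let $d=\sum_k \bd^k$. Write
${}^n\cT(d,\bd,\bv)$ and ${}^n\cS(d,\bd,v_0,\bv)$ for the sets of
irreducible components of the associated tensor product and multiplicity
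varieties (see \ref{TensorVarieties}). Malkin defines two maps
\begin{align*}
\alpha_n &: {}^n\cT(d,\bd,\bv) \rightarrow
\cM(\bd^1,\bv^1)\times\ldots\times\cM(\bd^n,\bv^n) \;, \\
\beta_n &: {}^n\cT(d,\bd,\bv) \rightarrow
\bigsqcup_{v_0} {}^n\cS(d,\bd,v_0,\bv)\times\cM(d,v_0) \;,
\end{align*}
and proves the following \cite[3.9, 3.11]{Malkin}.

\begin{theorem}
The maps $\alpha_n$ and $\beta_n$ are bijective, and
\[
\tau_n=\beta_n\circ\alpha_n^{-1} : \;
\cM(\bd^1,\bv^1)\otimes\ldots\otimes\cM(\bd^n,\bv^n)
\rightarrow
\bigoplus_{v_0} {}^n\cS(d,\bd,v_0,\bv)\otimes\cM(d,v_0)
\]
is an isomorphism of $\mathfrak{g}$-crystals, the sets ${}^n\cS$ being
trivial crystals. The same holds for the reductive algebra
$\mathfrak{g}'$ of \ref{GPrime}.
\end{theorem}

\subsubsection{}

The proof runs as follows. One proposition on extensions
(\ref{Extensions}) is applied to three canonical subspaces of an ADHM
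datum. The three applications give the map $\alpha_n$, the map $\beta_n$,
and a crystal structure on ${}^n\cT$ itself. The two maps can then be
treated separately.

For $\alpha_2$, view the product of two $i$-strings as a rectangle. An
$i$-string of ${}^2\cT$ is produced by general linear maps to $\CC^s$,
$s=0,1,2,\ldots$, and such a map has rank $\min(s,t)$ on a subspace of
dimension $t$. Consequently the string crosses its rectangle first
horizontally and then vertically. The position of the corner is never
computed. A rectangle has only one partition into symmetric paths of this
shape, and it is the one prescribed by Kashiwara's rule.

The map $\beta_n$ is injective by construction, and it commutes with the
crystal operators for formal reasons. Its image contains all highest
weight elements, so it is surjective.

No result proved in \cite{Malkin} is used. Apart from basic algebraic
geometry, the proof quotes one fact: a non-empty quiver variety is
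irreducible \cite{CB}. This fact does not involve tensor products, and
in \cite{Malkin} it is already needed to define $\beta_n$.

\subsubsection{}

As in \cite{Malkin}, the theorem combines with a uniqueness theorem of
Joseph to show that the irreducible components of a multiplicity variety
count a tensor product multiplicity. This deduction is included in
\ref{Corollary}.

\subsubsection{}

Section \ref{CrystalsSection} contains the two facts about crystals that
are needed. Section \ref{VarietiesSection} proves the proposition on
extensions and introduces the varieties. In Section \ref{ProofSection} the
crystal structure and the two bijections are constructed and the theorem
is proven.

\subsubsection{}

Two earlier proofs should be compared with this one. Malkin reduces to
$n=2$ by means of fibrations of multiplicity varieties
\cite[2.11, 2.12]{Malkin}. He then reduces to $\mathfrak{sl}_2$ by
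constructing versions of both bijections relative to a Levi subalgebra
\cite[3.1--3.6]{Malkin}. The last step is the computation of the generic
rank of a square-zero operator, taken from \cite{MalkinGL}. None of these
steps occurs below. Lusztig's criterion for the existence of stable
extensions, on which the bijectivity of $\beta_n$ rests in \cite{Malkin},
is not needed either.

Independently, Nakajima \cite[Theorem 4.6 and \S 7]{Nakajima2001} proved
that $\alpha_n$ is a crystal isomorphism when $\bv=0$, for any symmetric
Kac--Moody algebra. He defines the crystal structure directly on the
tensor product variety, and the present paper follows him in this. He then
verifies the formulas of the tensor product rule by examining a general
point of a component. Here that verification is replaced by Proposition
\ref{Hooks}. Bozec \cite{Bozec} extended Nakajima's construction to
quivers with loops, and \cite{Savage, DEKM} contain applications of the
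theorem.

\subsubsection{}

Several ingredients are borrowed. Reduction at one vertex is due to
Lusztig \cite[\S 12]{Lusztig}; for the resulting crystals see
\cite{KS, Nakajima1998, Saito}. The trace computation in \ref{Extensions}
is standard, and the three vector bundles it yields appear separately in
\cite[\S 12]{Lusztig}, \cite[2.5]{Malkin} (following Lusztig), and
\cite[2.7]{Malkin}. Their uniform treatment is modeled on the use of
torsion pairs by Baumann, Kamnitzer, and Tingley \cite[\S 4]{BKT}; see
also \cite{AL}. The partition of a rectangle into hooks goes back to
de Bruijn, van Ebbenhorst Tengbergen, and Kruyswijk \cite{BTK}. In the
different setting of categorical actions, Losev and Webster
\cite[\S 7]{LW} also deduce the tensor product rule from structural
constraints. What this paper adds is the use of the uniqueness of the hook
partition for $\alpha_n$, and the formal argument for $\beta_n$.

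\subsubsection{}

Vector spaces are complex and finite dimensional, ``graded'' means
$I$-graded, and the topology is Zariski's. The dimension of a graded space
is an element of $\ZZ_{\geq 0}[I]$, and
$\langle u,v\rangle=\sum_i u_iv_i$. Section numbers in \cite{Malkin} refer
to the arXiv version.

\tableofcontents

\section{Crystals}\label{CrystalsSection}

\subsection{Strings}\label{Strings}

Let $\hat\imath=Ai\in\ZZ[I]$ be the simple root attached to $i\in I$. All
crystals are normal in the sense of \cite[1.2]{Malkin}. Such a crystal
amounts to a set $\cB$, a map $\wt:\cB\to\ZZ[I]$, and for each $i$ a
partition of $\cB$ into \emph{$i$-strings}. An $i$-string is a sequence
$(c_0,\ldots,c_l)$ with
\[
l=\wt(c_0)_i \;, \qquad \wt(c_s)=\wt(c_0)-s\hat\imath \;.
\]
One has $\varepsilon_i(c_s)=s$ and $\varphi_i(c_s)=l-s$. The operators
$\tilde f_i$ and $\tilde e_i$ raise and lower the index $s$ by one, and
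give $0$ when this is impossible. Put $\tilde e_i^{\max}c_s=c_0$.

\begin{lemma}
A map of crystals that preserves weights and commutes with every
$\tilde e_i^{\max}$ sends each $i$-string bijectively onto an $i$-string.
Hence it respects $\tilde e_i$, $\tilde f_i$, $\varepsilon_i$, and
$\varphi_i$.
\end{lemma}

\begin{proof}
The image of $c_0$ begins a string of the same length $\wt(c_0)_i$. The
image of $c_s$ lies on that string, and its weight puts it in position $s$.
\end{proof}

\subsection{Tensor products and hooks}\label{Hooks}

The crystal $\cB'\otimes\cB''$ is the set $\cB'\times\cB''$ with
$\wt(c',c'')=\wt(c')+\wt(c'')$, on which $\tilde f_i$ acts through $c'$ if
$\varphi_i(c')>\varepsilon_i(c'')$ and through $c''$ otherwise.

Identify the product of two $i$-strings $(c'_0,\ldots,c'_l)$ and
$(c''_0,\ldots,c''_m)$ with the rectangle $[0,l]\times[0,m]\subset\ZZ^2$.
Then $\tilde f_i$ moves a point $(y,z)$ horizontally if $y+z<l$ and
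vertically otherwise. So the $i$-strings in the rectangle are the paths
\begin{equation}\label{StandardHooks}
(0,j)\rightarrow(l-j,j)\rightarrow(l-j,m) \;, \qquad
0\leq j\leq\min(l,m) \;.
\end{equation}

\begin{proposition}
Let $\cB$ be a crystal and
$\alpha=(\alpha',\alpha''):\cB\to\cB'\otimes\cB''$ a bijection preserving
weights. Assume that for every $i$ and every $i$-string
$(c_0,\ldots,c_r)$ of $\cB$:
\begin{enumerate}
\item the elements $\alpha'(c_s)$ lie on one $i$-string, and so do the
elements $\alpha''(c_s)$;
\item there is an integer $t\geq0$ such that
$\wt\alpha'(c_s)=\wt\alpha'(c_0)-\min(s,t)\,\hat\imath$ for all $s$.
\end{enumerate}
Then $\alpha$ is an isomorphism of crystals.
\end{proposition}

\begin{proof}
Call a path in a rectangle $[y_0,y_1]\times[z_0,z_1]$ a \emph{hook} if it
consists of zero or more steps $(1,0)$ followed by zero or more steps
$(0,1)$, and the four coordinates of its two end points add up to
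$y_0+y_1+z_0+z_1$.

A rectangle has at most one partition into hooks. Indeed, the hook
containing $(y_0,z_0)$ starts there, so it ends at $(y_1,z_1)$, so it is
the union of the bottom row and the right column. The remaining paths are
hooks of the remaining rectangle $[y_0,y_1-1]\times[z_0+1,z_1]$, and
induction applies.

Fix $i$. By (a) the image of an $i$-string of $\cB$ lies in one rectangle
$[0,l]\times[0,m]$. By (b) and the additivity of weights it is a path
whose horizontal steps precede its vertical steps. The $i$-th coordinate
of the weight is $l+m-2(y+z)$ at the point $(y,z)$, and it takes opposite
values at the two ends of a string. So this path is a hook. As $\alpha$ is
bijective, these hooks partition every rectangle. They are therefore the
hooks \eqref{StandardHooks}.
\end{proof}

\section{Extensions and tensor product varieties}\label{VarietiesSection}

\subsection{ADHM data}

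Let $H$ be the set of edges of the Dynkin graph, each taken with both
orientations. An edge $h\in H$ goes from $\Out(h)$ to $\In(h)$, and
$\bar h$ is its reverse. Fix $\omega:H\to\CC^*$ with
$\omega(\bar h)=-\omega(h)$.

Let $D$, $V$ be graded spaces of dimensions $d$, $v$. Consider maps
$x_h:V_{\Out(h)}\to V_{\In(h)}$ for $h\in H$, and graded maps $p:D\to V$,
$q:V\to D$. At each vertex they combine into
\[
V_i\xrightarrow{\;a_i\;}
E_i=D_i\oplus\bigoplus_{\In(h)=i}V_{\Out(h)}
\xrightarrow{\;b_i\;}V_i \;,
\]
where $a_i=(-q_i,(\omega(h)x_{\bar h})_h)$ and $b_i=(p_i,(x_h)_h)$. The
triple $M=(x,p,q)$ is a \emph{datum} with \emph{framing} $D$ if
\[
b_ia_i=\sum_{\In(h)=i}\omega(h)x_hx_{\bar h}-p_iq_i=0
\qquad\text{for all } i \;.
\]
The data on $(D,V)$ form an affine variety $\Lambda_{D,V}$, on which
$G_V=\prod_iGL(V_i)$ acts. Isomorphisms of data are required to be the
identity on $D$.

For a graded subspace $C\subset D$, let $M[C]$ be the smallest
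$x$-invariant graded subspace of $V$ containing $p(C)$. The datum is
\emph{stable} if $M[D]=V$.

\subsection{Null subspaces}\label{Null}

A graded subspace $N\subset V$ is \emph{null} if it is $x$-invariant and
$q(N)=0$. Then $N$ is a datum with zero framing. The space $V/N$ carries a
datum $M/N$ with framing $D$, which is stable if $M$ is.

Let $K(M)$ be the largest null subspace, and call $M$ \emph{costable} if
$K(M)=0$. The largest null subspace concentrated at the vertex $i$ is
$K_i(M)=\ker a_i$. Define three operations on data:
\[
\kappa(M)=K(M) \;, \qquad \pi(M)=M/K(M) \;, \qquad r_i(M)=M/K_i(M) \;.
\]
The null subspaces of $M/N$ correspond to those of $M$ that contain $N$,
and $\kappa(M)$ has the same null subspaces as $M$. Hence
$K(\pi(M))=0$, $K_i(r_i(M))=0$, and up to isomorphism
\begin{equation}\label{NullIdentities}
\begin{gathered}
\pi(M/N)=\pi(M) \;, \qquad \kappa(r_i(M))=r_i(\kappa(M)) \;, \\
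r_i(M/N)=r_i(M) \quad\text{if $N$ is concentrated at $i$} \;.
\end{gathered}
\end{equation}
The next lemma is well known.

\begin{lemma}
If $K(M)\neq0$, then $K_i(M)\neq0$ for some $i$.
\end{lemma}

\begin{proof}
Replace $M$ by a minimal non-zero null subspace. Then $D=0$, and the only
invariant graded subspaces are $0$ and $V$. It is enough to show that
$x=0$. If $x\neq0$, the invariant subspaces $\bigoplus_i\ker a_i$ and
$\bigoplus_i\im b_i$ must be $0$ and $V$ respectively. Then $b_ia_i=0$
gives $2v_i\leq\dim E_i$, that is, $(Av)_i\leq0$ for all $i$. This is
impossible, since $A$ is positive definite.
\end{proof}

\subsection{Classes and general points}\label{Classes}

A \emph{class} $X$ is a collection of data with a fixed framing $D$ that
is closed under isomorphism and meets each $\Lambda_{D,V}$ in a
constructible set. It is regarded as the disjoint union of these sets,
with one $V$ of each dimension. Let $\Irr X$ be the set of its irreducible
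components. These are again classes, because $G_V$ is connected.

The subclasses $X^{\st}$, $X^{\reg}$, $X^i$ consist of the members of $X$
that are stable, that are both stable and costable, and that have $K_i=0$,
respectively. All three are open. Components of an open subclass are
identified with their closures in $X$.

An irreducible class $Z$ has a dimension vector $v=v(Z)$. Its
\emph{weight} and its \emph{excess} are
\[
\wt(Z)=d-Av \;, \qquad \ex(Z)=\dim Z-m(d,v) \;,
\]
where
\[
m(d,v)=\tfrac12\sum_{h\in H}v_{\Out(h)}v_{\In(h)}+\langle d,v\rangle
\]
is half the dimension of the space of all triples $(x,p,q)$. A class is
\emph{pure} if all its components, for all dimension vectors, have the
same excess.

A property holds for \emph{general} $M\in Z$ if it holds on a dense
subclass of $Z$. Two dense subclasses of $Z$ have dense intersection,
being constructible. Let $F:X\to Y$ be an operation on data that respects
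isomorphism. For $Z\in\Irr X$ and $Z'\in\Irr Y$ write
\[
F_*Z=Z'
\]
if, for every dense subclass $O\subset Z'$, a general $M\in Z$ has
$F(M)\in O$. There is at most one such $Z'$, since distinct components
have disjoint dense subclasses. It is immediate that
\begin{equation}\label{Functorial}
(G\circ F)_*Z=G_*F_*Z \quad\text{whenever the right side is defined.}
\end{equation}
Thus identities between operations pass to irreducible components.

\subsection{Extensions}\label{Extensions}

Fix a graded subspace $D'\subset D$ and put $D''=D/D'$. A \emph{subdatum}
of $M$ is an $x$-invariant graded subspace $W\subset V$ with
$p(D')\subset W$ and $q(W)\subset D'$. It determines data $M'$ on $(D',W)$
and $M''$ on $(D'',V/W)$. Given classes $Y'$, $Y''$ with framings $D'$,
$D''$, let $Y'*Y''$ be the collection of all $M$ having a subdatum with
$M'\in Y'$ and $M''\in Y''$.

Call the pair $(Y',Y'')$ \emph{orthogonal} if, for all
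$(x',p',q')\in Y'$ and $(x'',p'',q'')\in Y''$, the only graded map
$f:V'\to V''$ between the underlying spaces with
\begin{equation}\label{Orthogonal}
fx'=x''f \;, \qquad fp'=0 \;, \qquad q''f=0
\end{equation}
is $f=0$.

\begin{proposition}
Let $(Y',Y'')$ be orthogonal.
\begin{enumerate}
\item Each $M\in Y'*Y''$ has only one subdatum as above. Write
$\sub(M)=M'$ and $\quo(M)=M''$.
\item If $Z'\subset Y'$ and $Z''\subset Y''$ are irreducible subclasses,
then $Z'*Z''$ is an irreducible class of excess $\ex(Z')+\ex(Z'')$. In
particular $Y'*Y''$ is a class.
\item For an open subclass $X\subset Y'*Y''$, the map
\[
(\sub_*,\quo_*):\Irr X\rightarrow\Irr Y'\times\Irr Y''
\]
is everywhere defined and injective. A component with image $(Z',Z'')$ is
the closure of $X\cap(Z'*Z'')$.
\item If moreover $Y'$ and $Y''$ are pure, then $X$ is pure, and the image
of this map consists of all pairs for which $Z'*Z''$ meets $X$.
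\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $W_1$ and $W_2$ are two such subdata, the natural map
$W_1\to V/W_2$ satisfies \eqref{Orthogonal}. So $W_1\subset W_2$, and by
symmetry $W_1=W_2$.

(b) Choose a splitting $D=D'\oplus D''$, and let $V=V'\oplus V''$ with
summands of dimensions $v'=v(Z')$, $v''=v(Z'')$. Let
$B\subset\Lambda_{D,V}$ be the set of block triangular data with subdatum
$V'$ and diagonal blocks in $Z'\times Z''$. The off-diagonal blocks
\[
\xi_h:V''_{\Out(h)}\to V'_{\In(h)} \;, \qquad
\eta_i:D''_i\to V'_i \;, \qquad \zeta_i:V''_i\to D'_i
\]
are subject only to the linear equations
\begin{equation}\label{OffDiagonal}
\sum_{\In(h)=i}\omega(h)\,(x'_h\xi_{\bar h}+\xi_hx''_{\bar h})
-p'_i\zeta_i-\eta_iq''_i=0 \qquad (i\in I) \;.
\end{equation}
The left sides define a linear map to $\bigoplus_i\Hom(V''_i,V'_i)$.
Suppose that a graded map $f:V'\to V''$ annihilates its image under the
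trace pairing. Varying $\xi$, $\zeta$, $\eta$ in turn gives the three
equations \eqref{Orthogonal}, so $f=0$. The linear map is therefore
surjective, and $B$ is a vector bundle over $Z'\times Z''$ of rank
\begin{multline*}
\sum_{h\in H}v''_{\Out(h)}v'_{\In(h)}+\langle d'',v'\rangle
+\langle d',v''\rangle-\langle v',v''\rangle \\
=m(d,v)-m(d',v')-m(d'',v'')-\langle v',v''\rangle \;.
\end{multline*}
The set $Z'*Z''$ is the image of the action map
$G_V\times B\to\Lambda_{D,V}$, so it is constructible and irreducible. By
(a), each non-empty fiber of this map is a coset of the stabilizer of $V'$
in $G_V$. Hence $\dim(Z'*Z'')=\dim B+\langle v',v''\rangle$, which gives
the excess.

(c) In each dimension, $X$ is a finite union of the sets $X\cap(Z'*Z'')$
with $Z'\in\Irr Y'$, $Z''\in\Irr Y''$. Each of them is empty or dense in
$Z'*Z''$. So every $Z\in\Irr X$ is the closure of one of them. If
$O'\subset Z'$ and $O''\subset Z''$ are dense subclasses, then by (b)
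$O'*O''$ has the same dimension as $Z'*Z''$, and hence is dense in it.
Thus $\sub_*Z=Z'$ and $\quo_*Z=Z''$, and this pair determines $Z$.

(d) The non-empty sets $X\cap(Z'*Z'')$ now all have the same excess, so
the closure of each is a component.
\end{proof}

\subsection{Three orthogonal pairs}\label{Three}

Let $\Lambda_0$ be the class of all data with zero framing. Let $\CC_i^s$
be the unique such datum on the space $\CC^s$ placed at the vertex $i$.
The data $\CC_i^s$, $s\geq0$, form a pure class $\Sigma_i$ of excess $0$.

If $f$ satisfies \eqref{Orthogonal}, then $\ker f$ is invariant and
contains $p'(D')$, while $\im f$ is null. So each row of the following
table is an orthogonal pair.
\[
\begin{array}{l|l|l|l}
Y' & Y'' & \text{subdatum} & \text{operations} \\ \hline
\text{a class of stable data} & \text{any class} & M[D'] & \\
\Lambda_0 & \text{a class of costable data} & K(M) &
\sub=\kappa,\ \quo=\pi \\
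\Sigma_i & \text{a class of data with } K_i=0 & K_i(M) & \quo=r_i
\end{array}
\]
The last row gives a result of Lusztig \cite[\S 12]{Lusztig}.

\begin{proposition}
The class $\Lambda_0$ is pure. The map
$r_{i*}:\Irr\Lambda_0\to\Irr\Lambda_0$ is everywhere defined, and a
component $U$ is determined by $v(U)$ and $r_{i*}U$.
\end{proposition}

\begin{proof}
The second sentence is Proposition \ref{Extensions}(c) for
$\Lambda_0=\Sigma_i*\Lambda_0^i$. If $V\neq0$, then by Lemma \ref{Null}
the variety $\Lambda_{0,V}$ is a finite union of sets $\CC_i^s*Z$ with
$i\in I$, $s>0$, and $Z\in\Irr\Lambda_0^i$. By Proposition
\ref{Extensions}(b) and induction on $\sum_jv_j$, all of them have
excess $0$.
\end{proof}

\subsection{Admissible classes}\label{Admissible}

A class $X$ of stable data is \emph{admissible} if it is pure and
\begin{equation}\label{Saturated}
M\in X \iff M/N\in X
\qquad\text{for every stable $M$ and every null $N$.}
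\end{equation}
Taking $N=K_i(M)$ and $N=K(M)$, one then has
\begin{equation}\label{TwoDescriptions}
X=(\Sigma_i*X^i)^{\st}=(\Lambda_0*X^{\reg})^{\st} \;.
\end{equation}

\begin{proposition}
If $X'$ and $X''$ are admissible, with framings $D'$ and $D''$, then
$X'*X''$ is admissible. On this class
\begin{equation}\label{SameString}
r_i\circ\sub\circ r_i=r_i\circ\sub \;, \qquad
r_i\circ\quo\circ r_i=r_i\circ\quo \;.
\end{equation}
\end{proposition}

\begin{proof}
The class is pure by Proposition \ref{Extensions}(d). Its members are
stable, because $M[D]$ contains the subdatum $W$ and maps onto $V/W$.

Now let $M$ be any stable datum and put $W=M[D']$. Then $M\in X'*X''$ if
and only if $q(W)\subset D'$ and the resulting stable data $M'$, $M''$ lie
in $X'$, $X''$. Passing from $M$ to $M/N$ replaces $W$ by $(W+N)/N$. This
leaves $q(W)$ unchanged, and replaces $M'$ and $M''$ by their quotients by
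the null subspaces $N\cap W$ and $(N+W)/W$. So \eqref{Saturated} for $X'$
and $X''$ implies it for $X'*X''$. For $N=K_i(M)$ these two null subspaces
are concentrated at $i$, and \eqref{SameString} follows from
\eqref{NullIdentities}.
\end{proof}

\subsection{Quiver varieties}\label{QuiverVarieties}

Let $R_{D,v_0}$ be the class of stable and costable data with framing $D$
and dimension vector $v_0$. The following is the one quoted result. It
holds because Nakajima's quiver varieties are smooth
\cite[\S 3]{Nakajima1998} and connected \cite[end of \S 1]{CB}.

\begin{theorem}[Crawley-Boevey]
The class $R_{D,v_0}$ is empty or irreducible.
\end{theorem}

Put
\[
Q_{D,v_0}=(\Lambda_0*R_{D,v_0})^{\st} \;, \qquad
\cM(d,v_0)=\Irr Q_{D,v_0} \;.
\]
Thus $Q_{D,v_0}$ consists of the stable $M$ with $\dim V/K(M)=v_0$. It is
admissible by Propositions \ref{Extensions}(d) and \ref{Three} and by
\eqref{NullIdentities}. Its part on a fixed $V$ is the variety
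$\Lambda^s_{D,V,v_0}$ of \cite[2.4]{Malkin}.

\subsection{Tensor product and multiplicity varieties}
\label{TensorVarieties}

Fix a graded flag $0=\bD^0\subset\bD^1\subset\ldots\subset\bD^n=D$ with
$\dim\bD^k/\bD^{k-1}=\bd^k$. Let ${}^n\Pi$ consist of the stable data $M$
such that, with $V^k=M[\bD^k]$, the following hold for $1\leq k\leq n$:
\begin{itemize}
\item $q(V^k)\subset\bD^k$;
\item the datum $\gr^kM$ induced on $(\bD^k/\bD^{k-1},V^k/V^{k-1})$ lies
in $Q_{\bD^k/\bD^{k-1},\bv^k}$.
\end{itemize}
These are the conditions of \cite[2.6]{Malkin}, since the preimage of
$K(\gr^kM)$ in $V^k$ is the intersection of $V^k$ with the largest
invariant subspace of $q^{-1}(\bD^{k-1})$. By the first row of the table
in \ref{Three},
\begin{equation}\label{Recursion}
{}^1\Pi=Q_{\bD^1,\bv^1} \;, \qquad
{}^n\Pi={}^{n-1}\Pi*Q_{D/\bD^{n-1},\bv^n} \;,
\end{equation}
where ${}^{n-1}\Pi$ has framing $\bD^{n-1}$. So ${}^n\Pi$ is admissible by
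Proposition \ref{Admissible}.

For a fixed $V$, the \emph{tensor product variety} and the
\emph{multiplicity variety} are the quotients of ${}^n\Pi$ and of
${}^n\Pi^{\reg}$ by the free action of the connected group $G_V$. Passing
to the quotient does not affect irreducible components, so
\[
{}^n\cT(d,\bd,\bv)=\Irr{}^n\Pi \;, \qquad
{}^n\cS(d,\bd,v_0,\bv)=\{S\in\Irr{}^n\Pi^{\reg} \mid v(S)=v_0\} \;.
\]

\section{The crystal structure and the two bijections}\label{ProofSection}

\subsection{Extensions at one vertex}\label{OneVertex}

Let $\bar M$ be a datum with $K_i(\bar M)=0$, and let $\bar a_i$,
$\bar b_i$ be its maps at $i$. Consider the block triangular data with
diagonal blocks $M'=\CC_i^s$ and $M''=\bar M$. The space $E_i$ is the same
for them as for $\bar M$. Their off-diagonal blocks combine into one map
$\xi:E_i\to\CC^s$, and \eqref{OffDiagonal} reads $\xi\bar a_i=0$. So there
is one such datum $M_\xi$ for each $\xi\in\Hom(\Coker\bar a_i,\CC^s)$, and
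it has $b_i=(\xi,\bar b_i)$.

For a graded subspace $C\subset D$ put
\[
E_i[C]=C_i\oplus\bigoplus_{\In(h)=i}\bar M[C]_{\Out(h)}\subset E_i \;,
\]
and let $T_C$ be the image of $E_i[C]\cap\ker\bar b_i$ in
$\Coker\bar a_i$. This subspace depends neither on $s$ nor on $\xi$.

\begin{lemma}
One has $\dim M_\xi[C]=\dim\bar M[C]+(\dim\xi(T_C))\,i$ in $\ZZ[I]$.
\end{lemma}

\begin{proof}
The space $M_\xi[C]$ projects onto $\bar M[C]$, so the two agree at all
vertices other than $i$. Hence $M_\xi[C]_i=b_i(E_i[C])$. The kernel of the
projection on this space is $\xi(E_i[C]\cap\ker\bar b_i)$.
\end{proof}

\subsection{The crystal of an admissible class}\label{CrystalStructure}

\begin{proposition}
Let $X$ be admissible.
\begin{enumerate}
\item The set $\Irr X$ is a crystal with $\tilde e_i^{\max}=r_{i*}$. Its
$i$-strings are the sequences $(Z_0,\ldots,Z_l)$, where
$Z_0\in\Irr X^i$, $l=\wt(Z_0)_i$, and $Z_s$ is the closure of
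$(\CC_i^s*Z_0)^{\st}$.
\item Every element of $\cM(d,v_0)$ is obtained from the element
$R_{D,v_0}$ by applying operators $\tilde f_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{TwoDescriptions} and Proposition \ref{Extensions}(c),(d),
the components of $X$ correspond bijectively to the pairs $(s,Z_0)$ with
$Z_0\in\Irr X^i$ and $(\CC_i^s*Z_0)^{\st}$ non-empty. The component $Z_s$
has weight $\wt(Z_0)-s\hat\imath$, and $r_{i*}Z_s=Z_0$. It remains to find
the range of $s$. For $\bar M\in Z_0\subset X^i$ the map $\bar a_i$ is
injective and $\bar b_i$ is surjective. So
$T_D=\ker\bar b_i/\im\bar a_i$ has dimension $\dim E_i-2v(Z_0)_i=l$. By
Lemma \ref{OneVertex}, $M_\xi$ is stable if and only if $\xi(T_D)=\CC^s$.
Such a $\xi$ exists exactly when $s\leq l$.

(b) Each $\tilde e_i$ lowers the dimension vector, so any element can be
raised to a component $Z$ with $\varepsilon_i(Z)=0$ for all $i$. A general
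$M\in Z$ has $K_i(M)=0$ for all $i$, and is costable by Lemma \ref{Null}.
Hence $Z=R_{D,v_0}$.
\end{proof}

On $\cM(d,v_0)$ this is the crystal structure of \cite[3.8]{Malkin}. There
too a component is labeled by the pair $(s,Z_0)$, and Kashiwara's
operators change $s$ by one.

\subsection{The first bijection}\label{First}

\begin{proposition}
For admissible $X'$ and $X''$, the map
\[
\alpha=(\sub_*,\quo_*):\Irr(X'*X'')\rightarrow\Irr X'\otimes\Irr X''
\]
is an isomorphism of crystals.
\end{proposition}

\begin{proof}
The map preserves weights, and it is bijective by Proposition
\ref{Extensions}(c),(d). Let $(Z_0,\ldots,Z_l)$ be an $i$-string of
$\Irr(X'*X'')$. It suffices to check the two conditions of Proposition
\ref{Hooks}.

By \eqref{SameString} and \eqref{Functorial},
$r_{i*}\sub_*Z_s=r_{i*}\sub_*Z_0$, and likewise for $\quo_*$. This is
condition (a).

The quantities $\dim\bar M[D']$ and $\dim T_{D'}$ are constructible
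functions of $\bar M$. Let $w$ and $t$ be their values at a general
$\bar M\in Z_0$. For such an $\bar M$, the maps $\xi$ that have rank
$\min(s,t)$ on $T_{D'}$ are dense in $\Hom(\Coker\bar a_i,\CC^s)$. The
data isomorphic to the corresponding $M_\xi$ are therefore dense in
$\CC_i^s*Z_0$. By Lemma \ref{OneVertex}, a general $M\in Z_s$ has
\[
\dim M[D']=w+\min(s,t)\,i \;.
\]
Since $M[D']$ is the space underlying $\sub(M)$, this is the dimension
vector of $\sub_*Z_s$. Condition (b) follows.
\end{proof}

\subsection{The second bijection}\label{Second}

Let $X$ be admissible. By \eqref{TwoDescriptions} and Proposition
\ref{Extensions}(c), a component $Z$ of $X$ determines, and is determined
by, the pair
\[
U=\kappa_*Z\in\Irr\Lambda_0 \;, \qquad S=\pi_*Z\in\Irr X^{\reg} \;.
\]
In particular $\kappa_*$ is injective on each $\cM(d,v_0)$.

Take $v_0=v(S)$. The class $U*S$ has stable members and is contained in
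$U*R_{D,v_0}$. By Proposition \ref{Extensions}(d) there is a unique
$Z^\flat\in\cM(d,v_0)$ with $\kappa_*Z^\flat=U$. Put
$\beta(Z)=(S,Z^\flat)$.

\begin{proposition}
The map
\[
\beta:\Irr X\rightarrow\bigoplus_{S\in\Irr X^{\reg}}\cM(d,v(S))
\]
is an isomorphism of crystals.
\end{proposition}

\begin{proof}
The map is injective, since $\beta(Z)$ determines $U$ and $S$. It
preserves weights, since $v(Z^\flat)=v(U)+v(S)=v(Z)$. By
\eqref{NullIdentities}, \eqref{Functorial}, and Proposition \ref{Three},
\[
\pi_*r_{i*}Z=S \;, \qquad
\kappa_*r_{i*}Z=r_{i*}U=\kappa_*r_{i*}Z^\flat \;.
\]
Hence $\beta(r_{i*}Z)=(S,r_{i*}Z^\flat)$. By Lemma \ref{Strings}, $\beta$
respects the whole crystal structure, so its image is closed under the
operators $\tilde f_i$. As $X^{\reg}$ is open, the closure of any
$S\in\Irr X^{\reg}$ is a component of $X$, and $\beta$ sends it to
$(S,R_{D,v(S)})$. By Proposition \ref{CrystalStructure}(b), $\beta$ is
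surjective.
\end{proof}

\subsection{The main theorem}\label{Main}

Let $\alpha_n=(\gr^1_*,\ldots,\gr^n_*)$, and let $\beta_n$ be the map
$\beta$ for $X={}^n\Pi$. These are Malkin's maps. Indeed, his $\alpha_n$
is induced on components by the fibration
$\rho_n=(\gr^1,\ldots,\gr^n)$ \cite[2.10]{Malkin}. His $\beta_n$ is
induced by the vector bundle $\gamma=(\kappa,\pi)$, with a component $U$
of $\Lambda_0$ standing for the element of $\cM(d,v_0)$ that lies over it
\cite[2.13]{Malkin}.

\begin{theorem}
The maps
\begin{align*}
\alpha_n &: {}^n\cT(d,\bd,\bv) \rightarrow
\cM(\bd^1,\bv^1)\otimes\ldots\otimes\cM(\bd^n,\bv^n) \;, \\
\beta_n &: {}^n\cT(d,\bd,\bv) \rightarrow
\bigoplus_{v_0} {}^n\cS(d,\bd,v_0,\bv)\otimes\cM(d,v_0)
\end{align*}
are isomorphisms of $\mathfrak{g}$-crystals. Hence so is
$\tau_n=\beta_n\circ\alpha_n^{-1}$.
\end{theorem}

\begin{proof}
The map $\alpha_1$ is the identity. In \eqref{Recursion} one has
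$\gr^n=\quo$ and $\gr^k=\gr^k\circ\,\sub$ for $k<n$. So
$\alpha_n=(\alpha_{n-1}\times\Id)\circ\alpha$ by \eqref{Functorial}, and
the first assertion follows from Proposition \ref{First} by induction. The
second is Proposition \ref{Second}, since tensoring with a trivial crystal
$\cS$ gives a direct sum of copies indexed by $\cS$.
\end{proof}

\begin{remark}
The rank formula on which the proof in \cite[3.7]{Malkin} rests is now a
consequence. Let $\mathfrak{g}=\mathfrak{sl}_2$ and $n=2$. A pair of
components with dimension vectors $u^1$, $u^2$ is the point
$(y,z)=(u^1-\bv^1,u^2-\bv^2)$ of a rectangle with $l=\bd^1-2\bv^1$. It
lies on the hook \eqref{StandardHooks} with $j=\min(z,l-y)$, so
\[
v_0=\bv^1+\bv^2+j=\min(u^2+\bv^1,\;\bd^1-u^1+\bv^2) \;.
\]
\end{remark}

\subsection{Multiplicities}\label{Corollary}

For a dominant weight $\mu$, let $L(\mu)$ be the simple module with
highest weight $\mu$ and $\cL(\mu)$ its crystal. This subsection, which is
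not part of the proof of the main theorem, uses three more known facts.
\begin{itemize}
\item Tensor products of the $\cL(\mu)$ decompose with the same
multiplicities as those of the $L(\mu)$ \cite{Kashiwara}.
\item Suppose that for each dominant $\mu$ a normal highest weight crystal
$\cB(\mu)$ of highest weight $\mu$ is given, and that $\cB(\mu+\mu')$ is
always a direct summand of $\cB(\mu)\otimes\cB(\mu')$. Then
$\cB(\mu)\cong\cL(\mu)$ \cite[6.4.21]{Joseph}.
\item For $d,v_0\in\ZZ_{\geq0}[I]$, the class $R_{D,v_0}$ is non-empty if
and only if $d-Av_0$ is dominant \cite[10.5--10.9]{Nakajima1998}.
\end{itemize}

\begin{corollary}
If $\mu=d-Av_0$ is dominant, then $\cM(d,v_0)\cong\cL(\mu)$. If the
weights $\mu^k=\bd^k-A\bv^k$ are dominant too, then
${}^n\cT(d,\bd,\bv)\cong\cL(\mu^1)\otimes\ldots\otimes\cL(\mu^n)$ and
\[
|{}^n\cS(d,\bd,v_0,\bv)|=\dim\Hom_{\mathfrak{g}}
\bigl(L(\mu),L(\mu^1)\otimes\ldots\otimes L(\mu^n)\bigr) \;.
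\]
\end{corollary}

\begin{proof}
For $\bv=0$ and $v_0=0$ the multiplicity variety is a point. So by Theorem
\ref{Main} and Proposition \ref{CrystalStructure}(b), Joseph's theorem
applies to the crystals $\cM(\mu,0)$ and gives $\cM(\mu,0)\cong\cL(\mu)$.

The map $\kappa_*$ embeds both $\cM(d,v_0)$ and $\cM(\mu,0)$ in
$\Irr\Lambda_0$. In both cases it commutes with $r_{i*}$, and
$\wt(Z)=\mu-Av(\kappa_*Z)$. By Lemma \ref{Strings} the two crystals are
isomorphic if their images coincide. Both images contain the zero datum.
Let $U=\kappa_*Z$ be any other element of one image, and choose $i$ with
$s=\varepsilon_i(Z)>0$. By induction on the dimension,
$r_{i*}U=\kappa_*Y$ for an element $Y$ of the other crystal. Then
$r_{i*}Y=Y$ by the injectivity of $\kappa_*$, and $\wt(Y)=\wt(r_{i*}Z)$.
So $\tilde f_i^sY\neq0$, and $\kappa_*\tilde f_i^sY=U$ by Proposition
\ref{Three}. This proves the first assertion.

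The others follow from Theorem \ref{Main}, because $d-Av_0$ determines
$v_0$.
\end{proof}

\subsection{The reductive algebra $\mathfrak{g}'$}\label{GPrime}

Let $\mathfrak{g}'$ be the direct sum of $\mathfrak{g}$ and a central copy
of its Cartan subalgebra. In \cite[3.11]{Malkin} the sets $\cM(d,v_0)$ are
made into $\mathfrak{g}'$-crystals. The maps $\tilde e_i$, $\tilde f_i$,
$\varepsilon_i$, $\varphi_i$ are unchanged, and a component with dimension
vector $v$ receives the weight
\[
(d-Av+v,\;v)\in\ZZ[I]\oplus\ZZ[I] \;.
\]
This is linear in $(d,v)$. The pair $(d,v)$ is additive under $\alpha_n$
and is preserved by $\beta_n$. Hence $\tau_n$ is an isomorphism of
$\mathfrak{g}'$-crystals as well, which completes the proof of the theorem
stated in the Introduction.

\end{document}
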